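\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=0.96in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Sharp exponential integrability for log-Sobolev measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Russell proved that $\log \E\, e^{f-\E f}\leq 10\, \E\, e^{\frac12|\nabla f|^2}(1+|\nabla f|)^{-1}$ in Gauss space. We show that the best constant is $\sqrt{2\pi}$, and that the inequality holds with this constant for every measure satisfying the log-Sobolev inequality with constant $1$. This settles the endpoint case of the Bobkov--G\"otze inequality for such measures. The finer Gaussian bound $\log \E\, e^{f-\E f}\leq \E\, F(|\nabla f|)$ of Ivanisvili and Russell also extends to these measures, with the same function $F$, which is optimal. As applications we prove the latter bound on the Hamming cube, and we find the optimal rate of growth of $\log \E\, e^{f-\E f}$ in terms of $\E\, e^{\frac12|\nabla f|^2}$.
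\end{abstract}
\maketitle

\section{Introduction}

Bobkov and G\"otze \cite{BG} proved that
\begin{align}\label{bg}
\E\, e^{f(X)-\E f}\leq \left(\E\, e^{\alpha|\nabla f(X)|^2}\right)^{\frac{1}{2\alpha-1}}, \qquad \alpha>1/2,
\end{align}
whenever the random vector $X$ in $\R^n$ satisfies the log-Sobolev inequality with constant $1$, that is,
\begin{align}\label{lsi}
\Ent\,\phi(X)^2\leq 2\,\E\,|\nabla \phi(X)|^2 \quad\text{for all}\quad \phi\in C_0^\infty(\R^n),
\end{align}
where $\Ent\, g=\E\, g\log g-\E g\log \E g$. They asked what remains true at $\alpha=1/2$.

Several answers are known for the standard Gaussian vector, which satisfies \eqref{lsi} by \cite{Gr}. Talagrand observed (see \cite{BG}) that $\E\, e^{f}$ is finite as soon as $\E\, e^{\frac12|\nabla f|^2}$ is, and Cianchi--Musil--Pick \cite{CMP} obtained a uniform version of this fact. Ivanisvili--Russell \cite{IR} proved the estimate
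\begin{align}\label{ir}
\log \E\, e^{f(X)-\E f}\leq 10\,\E\, e^{\frac12|\nabla f(X)|^2}(1+|\nabla f(X)|)^{-1}.
\end{align}
They deduced it from the bound $\log\E\, e^{f-\E f}\leq \E\, F(|\nabla f|)$, where
\begin{align}\label{defF}
k(t)=\log\frac{\Phi(t)}{\Phi'(t)},\qquad F(y)=\int_0^y e^{k((k')^{-1}(s))}\,ds,
\end{align}
and $\Phi$ is the normal distribution function. Later Barki--Bobkov--Bou Dagher--Roberto \cite{BBBR} found another proof, with $8\,\E\, e^{\frac12|\nabla f|^2}(1+\frac12|\nabla f|^2)^{-1/2}$ on the right hand side. They also improved the exponent in \eqref{bg} under a curvature condition, still for $\alpha>1/2$. The published endpoint proofs rely on the Gaussian heat flow or on Gaussian symmetrization, and neither tool is available under \eqref{lsi}.

We show that \eqref{lsi} alone is enough, and we find the best constant in \eqref{ir}.

\begin{theorem}\label{main}
Let $n\geq1$, and let $X$ be any random vector in $\R^n$ satisfying \eqref{lsi}. Then for all $f\in C^1(\R^n)$ we have
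\begin{align}
\log \E\, e^{f(X)-\E f}&\leq \E\, F(|\nabla f(X)|),\label{mainF}\\
\log \E\, e^{f(X)-\E f}&\leq \sqrt{2\pi}\;\E\, e^{\frac12|\nabla f(X)|^2}(1+|\nabla f(X)|)^{-1}.\label{mainG}
\end{align}
For $X\sim\mathcal N(0,1)$ equality holds in \eqref{mainF} for $f(x)=k(x-b)$ with any $b>0$, and the constant $\sqrt{2\pi}$ in \eqref{mainG} cannot be decreased.
\end{theorem}

Here and below it is part of the assertion that $f(X)$ is integrable when the right hand side is finite. Since $k'$ takes every positive value, the equality cases show that $F$ cannot be replaced by a smaller continuous function. Inequality \eqref{mainG} is not a pointwise consequence of \eqref{mainF}, because $F(y)>\sqrt{2\pi}\,e^{y^2/2}(1+y)^{-1}$ for large $y$.

If $X$ has density $e^{-u}$ with $\mathrm{Hess}\,u\geq R\,\mathrm I_{n\times n}$, then $\sqrt R\,X$ satisfies \eqref{lsi} by \cite{BE}. Hence the log-concave estimate of \cite{IR} takes the following sharp form.

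\begin{corollary}
If $X$ has density $e^{-u}$ with $\mathrm{Hess}\,u\geq R\,\mathrm I_{n\times n}$, $R>0$, then for all $f\in C^1(\R^n)$
\begin{align*}
\log \E\, e^{f(X)-\E f}\leq \sqrt{2\pi}\;\E\, e^{\frac1{2R}|\nabla f(X)|^2}(1+R^{-1/2}|\nabla f(X)|)^{-1}.
\end{align*}
\end{corollary}

The proof of \eqref{mainF} rests on a decomposition. Assuming $\E\, e^f=1$, we find an increasing function $h$ of $f$ such that
\begin{align}\label{dec}
e^f=\int_0^\infty g_a\,da,\qquad g_a=e^{-a}\,\frac{e^{ah}}{\E\, e^{ah}}.
\end{align}
We then apply \eqref{lsi} to each $\sqrt{g_a}$ and integrate against $da/a$. Testing \eqref{lsi} on a family of exponentials is the idea of Herbst, developed in \cite{AMS,BG}; the new point is the choice of $h$. To obtain \eqref{mainG} we apply \eqref{mainF} to a majorant of $f$ with a slightly smaller gradient.

Our first application concerns the Hamming cube, where the analogue of \eqref{ir} was left open in the concluding remarks of \cite{IR} for lack of a chain rule. More generally, let $\mu$ be a probability measure and $q$ a nonnegative kernel such that the measure $\mu(dx)q(x,dy)$ is $\sigma$-finite and symmetric. Put
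\begin{align*}
|Df|^2(x)=\frac12\int (f(y)-f(x))^2\,q(x,dy).
\end{align*}
On $\{-1,1\}^n$ we take $\mu$ uniform and $q(x,\{x^j\})=\frac12$, where $x^j$ is $x$ with the $j$th sign changed. Then $|Df|^2=\sum_j\big(\frac{f(x)-f(x^j)}{2}\big)^2$, and $\Ent\,\phi^2\leq2\,\E|D\phi|^2$ by \cite{Gr}.

\begin{theorem}\label{cube}
Assume that $\Ent\,\phi^2\leq 2\,\E|D\phi|^2$ for all bounded measurable $\phi$, as is the case on $\{-1,1\}^n$. Then for all measurable $f$
\begin{align}\label{cubeF}
\log\E\, e^{f-\E f}\leq \E\, F(|Df|)\leq 4\,\E\, e^{\frac12|Df|^2}(1+|Df|)^{-1}.
\end{align}
No continuous $\tilde F$ with $0\leq\tilde F\leq F$, $\tilde F\neq F$, can replace $F$ on all the cubes $\{-1,1\}^n$.
\end{theorem}

The second application concerns the endpoint of \eqref{bg} without the extra factor. For $L=\log\E\, e^{\frac12|\nabla f|^2}$, inequality \eqref{ir} gives $\log\E\, e^{f-\E f}\leq10\,e^L$, while in \cite[Section 2.4]{BBBR} it is suggested that the bound $2L$ could hold in Gauss space. The true growth is quadratic.

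\begin{theorem}\label{growth}
Let $X$ satisfy \eqref{lsi}, let $f\in C^1(\R^n)$, and let $L=\log\E\, e^{\frac12|\nabla f(X)|^2}$. Then
\begin{align*}
\log\E\, e^{f(X)-\E f}\leq \tfrac12L^2+9L+10.
\end{align*}
For $X\sim\mathcal N(0,1)$ no bound of the form $cL^2+C$ with $c<1/2$ is valid.
\end{theorem}

In Section~\ref{rem} we answer one more question from \cite{BBBR}, on how far the factor $(1+|\nabla f|)^{-1}$ can be lowered in Gauss space.

\section{Proof of Theorem~\ref{main}}

Throughout the paper we write
\begin{align*}
\Lambda(f)=\log\E\, e^{f-\E f},\qquad G(y)=\sqrt{2\pi}\,e^{y^2/2}(1+y)^{-1}.
\end{align*}
Both $G(y)$ and $G(\sqrt y)$ are log-convex on $[0,\infty)$. By cutoff and mollification, \eqref{lsi} extends to all bounded $\phi\in C^1(\R^n)$.

It suffices to prove the upper bounds for $\Lambda(f)$ in all three theorems for bounded $f$. Indeed, let $f_N=\chi_N(f)$, where $\chi_N$ is smooth and bounded, $0\leq\chi_N'\leq1$, and $\chi_N(u)=u$ for $|u|\leq N$. Then $|\nabla f_N|\leq|\nabla f|$. If the right hand side in question is finite, then $\E|\nabla f|^2<\infty$ (for $F$, see Lemma~\ref{Fbound}). Linearizing the log-Sobolev inequality gives $\mathrm{Var}\,f_N\leq\E|\nabla f|^2$. Hence $f\in L^2$ and $\E f_N\to\E f$, and we pass to the limit by Fatou's lemma on the left and dominated convergence on the right. The same argument applies to $|Df|$.

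\subsection{Step 1. The function $F$ and its properties}

The function $k$ is a log-Laplace transform:
\begin{align}\label{lap}
e^{k(t)}=\sqrt{2\pi}\,e^{t^2/2}\Phi(t)=\int_0^\infty e^{at-a^2/2}\,da.
\end{align}
From this we recover some facts from \cite{IR}. We have $k'>0$, $k''>0$, and
\begin{align}\label{kode}
k'=t+e^{-k},\qquad k''=1-k'e^{-k}.
\end{align}
As $t\to-\infty$, \eqref{lap} gives $e^{k}\sim|t|^{-1}$ and $k'e^k\sim t^{-2}$. Thus $k'$ and $e^k$ are increasing bijections from $\R$ onto $(0,\infty)$, and $e^k/k'\to1$ at $-\infty$. Since $F'(k')=e^k$, the function $F$ is increasing and convex, and $F'(y)/y\to1$ as $y\to0$.

\begin{lemma}\label{Ulem}
For all $t\in\R$ and $w>0$ we have
\begin{align}\label{U}
\int_0^\infty\left(e^{twa-w^2a^2/2}-e^{-a}\right)\frac{da}{a}=F(k'(t))+k(t)-\log w.
\end{align}
\end{lemma}

\begin{proof}
By Frullani's formula $\int_0^\infty(e^{-wa}-e^{-a})\frac{da}a=-\log w$, we may assume $w=1$. By \eqref{lap} and \eqref{kode}, both sides then have derivative $e^{k(t)}$. Both are $-\log|t|+o(1)$ as $t\to-\infty$, the left hand side again by Frullani's formula.
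\end{proof}

\begin{lemma}\label{Fbound}
For all $y\geq0$ we have
\begin{align*}
y\leq F'(y)\leq e^{y^2/2}\min\left\{\sqrt{2\pi},\,\frac{2y}{\sqrt e}\right\},\qquad F(y)\leq\frac{2}{\sqrt e}\big(e^{y^2/2}-1\big),\qquad F(y)\leq\frac{4e^{y^2/2}}{1+y}.
\end{align*}
Moreover, $F(y)/G(y)\to1$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $y=k'(t)$ and $W=F'(y)=e^{k(t)}$. Since $t<y$, we have $W\leq e^{k(y)}\leq\sqrt{2\pi}\,e^{y^2/2}$. Since $y-t=e^{-k(t)}$, we also have $W\sim\sqrt{2\pi}\,e^{y^2/2}$ at infinity, which gives the last assertion.

By \eqref{kode}, $k''=1-y/W$. Hence $W>y$ and $W'(y)=yW^2/(W-y)$. The ratio $W/(ye^{y^2/2})$ tends to $1$ at zero and to $0$ at infinity. At its critical points $W'/W=y+1/y$, that is, $W=y(1+y^2)$, so there it equals $(1+y^2)e^{-y^2/2}\leq2/\sqrt e$. This proves the bounds for $F'$ and the first bound for $F$.

For $y\leq2.46$ the latter gives $(1+y)e^{-y^2/2}F(y)\leq\frac{2}{\sqrt e}\cdot3.46\,(1-e^{-2.46^2/2})<4$. For $y\geq2.46$ we compare derivatives:
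\begin{align*}
\frac{d}{dy}\,\frac{4e^{y^2/2}}{1+y}=4e^{y^2/2}\left(1-\frac1{1+y}-\frac1{(1+y)^2}\right)\geq2.509\,e^{y^2/2}\geq F'(y).
\end{align*}
\end{proof}

\subsection{Step 2. The decomposition}\label{step2}

In this step $f$ is a bounded measurable function on an arbitrary probability space, and $\E\, e^f=1$. For a bounded $h$ put
\begin{align*}
\omega(a)=\frac{e^{-a}}{\E\, e^{ah}},\qquad \Omega(s)=\int_0^\infty\omega(a)e^{as}\,da\in(0,\infty].
\end{align*}
With this notation \eqref{dec} reads $e^f=\Omega(h)$.

\begin{lemma}\label{exist}
There is a bounded $h$ such that $e^f=\Omega(h)$ almost surely.
\end{lemma}

\begin{proof}
Let $0<c\leq e^f\leq K$ and $B=K/c$. On the set $\mathcal K=\{h\in L^2:-B\leq h\leq0\}$ consider
\begin{align*}
J(h)=\E\, e^fh-\int_0^\infty e^{-a}\,\frac{\log\E\, e^{ah}}{a}\,da.
\end{align*}
The fraction lies in $[-B,0]$, and it is convex and continuous in $h\in\mathcal K$. Thus $J$ is concave and continuous on a closed bounded convex subset of $L^2$, so it attains its maximum at some $h$.

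Put $V=e^f-\Omega(h)$. By Fubini's theorem $\E\,\Omega(h)=1$, so $\E V=0$. For $\tilde h\in\mathcal K$ the derivative of the fraction along the segment from $h$ to $\tilde h$ is bounded by $B$. We may therefore differentiate under the integral, and maximality gives $\E\, V(\tilde h-h)\leq0$. The choice $\tilde h=-B\mathbf 1_{\{V<0\}}$ shows that, almost surely, $h=0$ on $\{V>0\}$ and $h=-B$ on $\{V<0\}$.

Suppose that $V$ is not almost surely zero. Then both events have positive probability, whence $\Omega(0)<K$ and $\Omega(-B)>c$. On the other hand, $e^{-aB}$ decreases in $a$, while $1/\E\, e^{ah}$ is nondecreasing. Chebyshev's integral inequality for the measure $e^{-a}da$ gives $\Omega(-B)\leq\Omega(0)/(1+B)<c$, a contradiction.
\end{proof}

Fix such an $h$, and let $M=\operatorname{ess\,sup}h$. By H\"older's inequality $\omega$ is log-concave. Since $a^{-1}\log\E\, e^{ah}$ increases to $M$, the function $\Omega$ is finite and smooth on $(-\infty,1+M)$, and $\Omega(s)\geq(1+M-s)^{-1}$ there. Therefore $\Omega$ is an increasing diffeomorphism of this interval onto $(0,\infty)$. After a change on a null set we have $h=\Omega^{-1}(e^f)$ everywhere. In particular $g_a=\omega(a)e^{ah}$ is a smooth function of $f$, and there is a constant $C$ such that $|\log g_a|\leq Ca$ and $g_a\leq Ce^{-a/C}$ for all $a>0$.

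Define the bounded functions
\begin{align*}
\lambda=\frac{\Omega(h)^2}{2\,\Omega'(h)},\qquad S=1+\int_0^\infty\left(g_a\log g_a-g_a+e^{-a}\right)\frac{da}a.
\end{align*}
Since $\E g_a=e^{-a}$, we have $\E\, g_a\log g_a=\Ent\,g_a-ae^{-a}$, and so
\begin{align}\label{ES}
\E S=\int_0^\infty\Ent\,g_a\,\frac{da}a.
\end{align}

\subsection{Step 3. Integrating the log-Sobolev inequality}

\begin{lemma}\label{point}
We have $\lambda y^2\leq F(y)+f+S$ at every point and for all $y\geq0$. Consequently, if a random variable $Y\geq0$ satisfies
\begin{align}\label{crit}
\int_0^\infty\Ent\,g_a\,\frac{da}a\leq\E\,\lambda Y^2,
\end{align}
then $\Lambda(f)\leq\E\, F(Y)$.
\end{lemma}

\begin{proof}
By continuity we may assume $y>0$. Choose $t$ with $e^{k(t)}=2\lambda y$, and put $w=e^{k(t)-f}$. We apply the inequality $v\log v-v\geq v\psi-e^\psi$ with $v=g_a$ and $\psi=twa-w^2a^2/2$. Since $\int g_a\,da=e^f$ and $\int ag_a\,da=e^{2f}/(2\lambda)$, Lemma~\ref{Ulem} gives
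\begin{align*}
S\geq1+te^{k(t)}-\frac{e^{2k(t)}}{4\lambda}-F(k'(t))-f.
\end{align*}
By \eqref{kode}, $1+te^k=k'e^k$. By convexity, $F(y)\geq F(k')+e^k(y-k')$. Hence
\begin{align*}
S+f+F(y)\geq ye^{k(t)}-\frac{e^{2k(t)}}{4\lambda}=\lambda y^2.
\end{align*}
Now put $y=Y$ and take expectations. By \eqref{ES} and \eqref{crit}, the finite quantity $\E S$ cancels, and we are left with $\Lambda(f)=-\E f\leq\E\, F(Y)$.
\end{proof}

Call a pair of random variables $(f,Y)$, with $f$ bounded and $Y\geq0$, \emph{admissible} if
\begin{align*}
\Ent\,\varphi(f)^2\leq2\,\E\,\varphi'(f)^2Y^2\quad\text{for all}\quad\varphi\in C^1(\R).
\end{align*}

\begin{lemma}\label{adm}
If $(f,Y)$ is admissible, then $\Lambda(f)\leq\E\, F(Y)$.
\end{lemma}

\begin{proof}
We may assume $\E\, e^f=1$. As a function of $f$, the variable $\sqrt{g_a}$ has derivative $\frac a2\sqrt{g_a}\,\Omega(h)/\Omega'(h)$. Therefore
\begin{align*}
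\int_0^\infty\Ent\,g_a\,\frac{da}a\leq\E\left[Y^2\,\frac{\Omega(h)^2}{2\,\Omega'(h)^2}\int_0^\infty ag_a\,da\right]=\E\,\lambda Y^2,
\end{align*}
and Lemma~\ref{point} applies.
\end{proof}

By the chain rule the pair $(f(X),|\nabla f(X)|)$ is admissible. This proves \eqref{mainF}.

\subsection{Step 4. Lowering the gradient}

The next lemma allows us to subtract a small quantity from the gradient at an explicit cost.

\begin{lemma}\label{shift}
Let $X$ satisfy \eqref{lsi}, let $f\in C^1(\R^n)$ be bounded with $\E|\nabla f|^2<\infty$, and let $\delta>0$. Put $Y=\big(\delta+\E(|\nabla f|^2\mid f)\big)^{1/2}$. There is a bounded random variable $\rho$ with $\E\rho=0$ and
\begin{align}\label{subg}
\E\, e^{a\rho}\leq e^{a^2/2},\qquad \mathbb P(\rho>a)\leq e^{-a^2/2}\quad\text{for all}\quad a\geq0,
\end{align}
such that for every continuous $\varepsilon:\R\to[0,\infty)$ integrable at $+\infty$
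\begin{align}\label{shifteq}
\Lambda(f)\leq\E\, F\big((Y-\varepsilon(\rho))_+\big)+\E\int_\rho^\infty\varepsilon(s)\,ds.
\end{align}
\end{lemma}

\begin{proof}
Write $Y=\sigma(f)$ with a Borel function $\sigma:\R\to[\sqrt\delta,\infty)$. We claim that if $\xi$ is a bounded Borel function with primitive $\Xi$, then $(\Xi(f),|\xi(f)|Y)$ is admissible. For continuous $\xi$ this follows from \eqref{lsi} by the chain rule and conditioning on $f$. In general, choose uniformly bounded continuous $\xi_j$ converging to $\xi$ almost everywhere with respect to both Lebesgue measure and the law of $f$, and use dominated convergence.

Let $r$ be the primitive of $1/\sigma$ for which $\rho=r(f)$ has mean zero. Then $(\rho,1)$ is admissible. Taking $\varphi(s)=e^{as/2}$ we get $\frac{d}{da}\big(a^{-1}\log\E\, e^{a\rho}\big)\leq\frac12$, and \eqref{subg} follows. This is Herbst's argument.

Next let $\xi=(1-\varepsilon(r)/\sigma)_+$, and let $\Xi$ be its primitive with $\Xi(b)=b$, where $b=\sup f$. For $u\leq b$ we have
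\begin{align*}
0\leq\Xi(u)-u=\int_u^b(1-\xi(v))\,dv\leq\int_u^b\varepsilon(r(v))\,r'(v)\,dv\leq\int_{r(u)}^\infty\varepsilon(s)\,ds.
\end{align*}
Lemma~\ref{adm} now gives $\log\E\, e^f\leq\log\E\, e^{\Xi(f)}\leq\E\,\Xi(f)+\E\, F((Y-\varepsilon(\rho))_+)$, which implies \eqref{shifteq}.
\end{proof}

By the conditional Jensen inequality, the variable $Y$ satisfies
\begin{align}\label{jensen}
\E\, G(Y)\leq e^{\delta/2}\,\E\, G(|\nabla f|),\qquad \E\, e^{Y^2/2}\leq e^{\delta/2}\,\E\, e^{|\nabla f|^2/2}.
\end{align}

\subsection{Step 5. The constant $\sqrt{2\pi}$}

Let $\eta(s)=\frac14$ for $s\leq\sqrt5$ and $\eta(s)=\frac{5}{4s^2}$ for $s\geq\sqrt5$. Put
\begin{align*}
\Delta(s)=\sup_{y\geq0}\left[F\big((y-\eta(s))_+\big)-G(y)\right].
\end{align*}

\begin{lemma}\label{Delta}
For all $s\in\R$ we have
\begin{align*}
\Delta(s)\leq-1.43+\sqrt{2\pi}\int_{\sqrt5}^{\max\{s,\sqrt5\}}\frac{5}{2v^3}\,e^{v^2/2}\,dv.
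\end{align*}
\end{lemma}

\begin{proof}
First let $s\leq\sqrt5$. If $y\leq\frac14$, then $G(y)>2$. If $y=z+\frac14$ with $z\geq0$, then by Lemma~\ref{Fbound}
\begin{align*}
G(y)-F(z)\geq\frac2{\sqrt e}+m(z)e^{z^2/2},\qquad m(z)=\sqrt{2\pi}\,\frac{e^{z/4+1/32}}{z+5/4}-\frac2{\sqrt e}.
\end{align*}
The function $m$ decreases on $[0,\frac{11}4]$ and increases afterwards. Also $m(1)>0.26$, $m(\frac32)>0.155$ and $m(\frac{11}4)>0.072$. Considering the intervals $[0,1]$, $[1,\frac32]$ and $[\frac32,\infty)$ separately, we get
\begin{align*}
m(z)e^{z^2/2}\geq\min\{0.26,\ 0.155\,e^{1/2},\ 0.072\,e^{9/8}\}>0.22.
\end{align*}
Since $2/\sqrt e>1.21$, this gives $\Delta(s)\leq-1.43$.

Now let $s>\sqrt5$. For $z\geq s$ we have $z\eta(s)\geq\frac5{4z}$, so
\begin{align*}
e^{z\eta(s)}\geq1+\frac5{4z}+\frac3{4z^2}\geq\frac{(1+z)^2}{z^2+z-1},
\end{align*}
where the last inequality is equivalent to $z^3\geq2z+3$. We have $G'(y)=\sqrt{2\pi}\,e^{y^2/2}\,\frac{y^2+y-1}{(1+y)^2}$, and the fraction here is increasing. It follows that
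\begin{align*}
G'(z+\eta(s))\geq\sqrt{2\pi}\,e^{z^2/2}\geq F'(z)\quad\text{for}\quad z\geq s.
\end{align*}
Hence the supremum defining $\Delta(s)$ is attained at some $y\leq s+\eta(s)$. Testing $\Delta(s')$ with the same $y$, we obtain
\begin{align*}
\Delta(s)-\Delta(s')\leq(\eta(s')-\eta(s))\,F'(s)\quad\text{for}\quad\sqrt5\leq s'<s.
\end{align*}
Summing over fine partitions gives $\Delta(s)\leq\Delta(\sqrt5)+\int_{\sqrt5}^s|\eta'(v)|F'(v)\,dv$. It remains to use $F'(v)\leq\sqrt{2\pi}\,e^{v^2/2}$.
\end{proof}

\noindent{\em Proof of \eqref{mainG}.}
Apply Lemma~\ref{shift} with $\varepsilon(s)=\eta(s-1)$, and put $Z=\rho-1$. Then
\begin{align*}
\Lambda(f)\leq\E\, G(Y)+\E\,\Delta(Z)+\E\int_Z^\infty\eta(s)\,ds.
\end{align*}
By \eqref{subg}, $\mathbb P(Z>v)\leq e^{-(v+1)^2/2}$ for $v\geq0$. Thus Lemma~\ref{Delta} gives
\begin{align*}
\E\,\Delta(Z)\leq-1.43+\sqrt{2\pi}\int_{\sqrt5}^\infty\frac5{2v^3}\,e^{-v-1/2}\,dv\leq-1.43+\frac{\sqrt{2\pi}}4\,e^{-\sqrt5-1/2}<-1.38.
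\end{align*}
Next, $\int_z^\infty\eta\leq\frac{\sqrt5}2-\frac z4+\frac14(z-\sqrt5)_+$ for all real $z$, and $\E Z=-1$. Hence
\begin{align*}
\E\int_Z^\infty\eta(s)\,ds\leq\frac{\sqrt5}2+\frac14+\frac14\int_{1+\sqrt5}^\infty e^{-v^2/2}\,dv<1.37.
\end{align*}
So $\Lambda(f)\leq\E\, G(Y)$. We conclude by using \eqref{jensen} and letting $\delta\to0$. \hfill$\square$

\medskip

\noindent{\em Proof of sharpness.}
Let $X\sim\mathcal N(0,1)$ and $f_b(x)=k(x-b)$ with $b>0$. Since $\E\, e^{a(X-b)-a^2/2}=e^{-ab}$, formulas \eqref{lap} and \eqref{U} give
\begin{align*}
\E\, e^{f_b}=\frac1b,\qquad \E f_b+\E\, F(f_b')=\int_0^\infty\left(e^{-ab}-e^{-a}\right)\frac{da}a=\log\frac1b.
\end{align*}
This is equality in \eqref{mainF}. As $b\to0$ the mean $\E f_b$ stays bounded, so $\Lambda(f_b)=\E\, F(f_b')\to\infty$. By Lemma~\ref{Fbound}, for every $\delta>0$ there is $C_\delta$ with $G\leq(1+\delta)F+C_\delta$. Therefore $\E\, G(f_b')/\Lambda(f_b)\to1$. The proof of Theorem~\ref{main} is complete. \hfill$\square$

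\section{Applications: the proofs of Theorems~\ref{cube} and~\ref{growth}}

\subsection{The Hamming cube}

In the proof of \eqref{mainF} the chain rule was needed only to verify \eqref{crit}. We replace it by a two-point inequality, which uses the log-concavity of $\omega$. We begin with its numerical part.

\begin{lemma}\label{hyp}
For all $\tau,\theta>0$ we have
\begin{align*}
\frac{\sinh^2\tau}{\sinh^2\theta}\cdot2\log\cosh\theta\leq\tau^2\cosh(2\tau-2\theta).
\end{align*}
\end{lemma}

\begin{proof}
Let $\ell=\sqrt{2\log\cosh\theta}\leq\theta$ and $Q=\ell\coth\theta$. If $\tau\leq\theta$, the claim follows from $\sinh\tau/\sinh\theta\leq\tau/\theta$. For the other case we first show that
\begin{align}\label{circle}
\ell^2+(Q-1)^2\leq\theta^2.
\end{align}
Regard $\theta$ and $Q$ as functions of $\ell$. Then $\theta'=Q$ and $Q^2=\ell^2/(1-e^{-\ell^2})\geq1$. The derivative of $z/(1-e^{-z})$ is at most $1$, because $1-z\leq e^{-z}$. Hence $QQ'\leq\ell$, and so $Q'\leq\ell$. Both sides of \eqref{circle} vanish as $\ell\to0$, and
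\begin{align*}
\tfrac12\left(\theta^2-\ell^2-(Q-1)^2\right)'=\theta Q-\ell-(Q-1)Q'\geq(Q-1)(\ell-Q')\geq0.
\end{align*}
This proves \eqref{circle}.

Now let $d=\tau-\theta>0$ and $T=\tanh d\leq d$. After taking square roots and dividing by $\cosh d$, the claim becomes $\ell+TQ\leq(\theta+d)\sqrt{1+T^2}$. By the Cauchy--Schwarz inequality and \eqref{circle},
\begin{align*}
\ell+TQ=\ell+T(Q-1)+T\leq\theta\sqrt{1+T^2}+d,
\end{align*}
which is enough.
\end{proof}

\begin{lemma}\label{edge}
In the notation of Section~\ref{step2}, for any two points $x,y$ we have
\begin{align*}
\int_0^\infty\left(\sqrt{g_a(x)}-\sqrt{g_a(y)}\right)^2\frac{da}a\leq\frac{\lambda(x)+\lambda(y)}4\,(f(x)-f(y))^2.
\end{align*}
\end{lemma}

\begin{proof}
We use the classical moment inequality for log-concave functions (see \cite{KPB}), in the form
\begin{align}\label{mom}
\Omega'\,\Omega'''\leq\tfrac32(\Omega'')^2.
\end{align}
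Here is a proof. Let $\nu(a)=\omega(a)e^{as}$, and choose $\nu_0(a)=Ce^{-\beta a}$ with the same first and second moments on $(0,\infty)$. By log-concavity, $\{\nu\geq\nu_0\}$ is an interval, with endpoints $a_1\leq a_2$. If $a_2=\infty$, then $a(a-a_1)(\nu-\nu_0)$ is nonnegative with zero integral, so $\nu=\nu_0$. Otherwise
\begin{align*}
\int_0^\infty a^3(\nu-\nu_0)\,da=\int_0^\infty a(a-a_1)(a-a_2)(\nu-\nu_0)\,da\leq0.
\end{align*}
The moments of $\nu_0$ give equality in \eqref{mom}, so \eqref{mom} follows.

Put $p(u)=\sqrt{\Omega'(\Omega^{-1}(u))}$. This function is increasing. It is also concave, since at $u=\Omega(s)$
\begin{align*}
p''(u)=\frac{\Omega'\Omega'''-\frac32(\Omega'')^2}{2(\Omega')^{7/2}}\leq0.
\end{align*}
We may assume that $s_+=h(x)>s_-=h(y)$. Let $\bar s$ be their midpoint, $u_\pm=\Omega(s_\pm)$ and $p_\pm=p(u_\pm)$. Define $\tau,\theta>0$ by $u_+/u_-=e^{2\tau}$ and $p_+/p_-=e^{2\theta}$. Let $\tilde p$ be the affine function with $\tilde p(u_\pm)=p_\pm$, so that $\tilde p\leq p$ on $[u_-,u_+]$. For any constant $c$, the integral $I$ in the lemma satisfies
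\begin{align*}
I&=\int_0^\infty\omega(a)\left(e^{as_+}+e^{as_-}-2e^{a\bar s}\right)\frac{da}a=\int_{\bar s}^{s_+}(\Omega-c)\,ds+\int_{s_-}^{\bar s}(c-\Omega)\,ds\\
&\leq\int_{u_-}^{u_+}\frac{|u-c|}{p(u)^2}\,du\leq\int_{u_-}^{u_+}\frac{|u-c|}{\tilde p(u)^2}\,du=\left(\frac{u_+-u_-}{p_+-p_-}\right)^2\int_{p_-}^{p_+}\frac{|v-\tilde p(c)|}{v^2}\,dv.
\end{align*}
Choose $c$ so that $\tilde p(c)$ is the harmonic mean of $p_+$ and $p_-$. The last integral is then equal to $\log\frac{(p_++p_-)^2}{4p_+p_-}=2\log\cosh\theta$. By Lemma~\ref{hyp},
\begin{align*}
I\leq\frac{u_+u_-}{p_+p_-}\,\frac{\sinh^2\tau}{\sinh^2\theta}\cdot2\log\cosh\theta\leq\tau^2\,\frac{u_+u_-}{p_+p_-}\cosh(2\tau-2\theta)=\tau^2\left(\frac{u_+^2}{2p_+^2}+\frac{u_-^2}{2p_-^2}\right).
\end{align*}
The last bracket is $\lambda(x)+\lambda(y)$, and $2\tau=f(x)-f(y)$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{cube}.}
Let $f$ be bounded with $\E\, e^f=1$. The log-Sobolev inequality, Lemma~\ref{edge} and the symmetry of $\mu(dx)q(x,dy)$ give
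\begin{align*}
\int_0^\infty\Ent\,g_a\,\frac{da}a\leq\iint\frac{\lambda(x)+\lambda(y)}4\,(f(x)-f(y))^2\,q(x,dy)\,\mu(dx)=\E\,\lambda|Df|^2.
\end{align*}
Thus \eqref{cubeF} follows from Lemmas~\ref{point} and~\ref{Fbound}.

Suppose that a continuous $\tilde F$ with $0\leq\tilde F\leq F$ can replace $F$ on all cubes. Apply the inequality to $f((x_1+\dots+x_n)/\sqrt n)$, where $f'\in C_0^\infty(\R)$. By Taylor's formula and the central limit theorem, $\Lambda(f)\leq\E\,\tilde F(|f'|)$ for $X\sim\mathcal N(0,1)$. Take $f=\chi_N(f_b)$ and let $N\to\infty$. We obtain $\E\, F(f_b')=\Lambda(f_b)\leq\E\,\tilde F(f_b')$, which forces $\tilde F=F$. \hfill$\square$

\subsection{Growth at the endpoint}\mbox{}

\smallskip
\noindent{\em Proof of Theorem~\ref{growth}.}
Take $Y$ and $\rho$ from Lemma~\ref{shift}, and put $A=e^{L+\delta/2}$. By \eqref{jensen}, $\E\, e^{Y^2/2}\leq A$. Write $\bar s$ for the point of $[1,A]$ nearest to $s$, and let $\varepsilon(s)=\log(A/\bar s)/\bar s$. By \eqref{subg} we have $\E(1-\rho)_+=1+\E(\rho-1)_+\leq2$. Hence
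\begin{align*}
\E\int_\rho^\infty\varepsilon(s)\,ds\leq\tfrac12\log^2A+2\log A.
\end{align*}

Let $z=(Y-\varepsilon(\rho))_+$. We bound $F(z)$ by Lemma~\ref{Fbound}. If $z\geq\bar\rho$, then $Y^2/2\geq z^2/2+\log(A/\bar\rho)$, and so
\begin{align*}
F(z)\leq4e^{z^2/2}/\bar\rho\leq4e^{Y^2/2}/A.
\end{align*}
If $z<\bar\rho$ and $\rho\leq1$, then $F(z)\leq F(1)\leq1$. If $z<\bar\rho$ and $\rho>1$, then
\begin{align*}
F(z)\leq\frac{4e^{\bar\rho^2/2}}{1+\bar\rho}\leq4\sqrt e\int_{\bar\rho}^{\bar\rho+1}e^{a\bar\rho-a^2/2}\,\frac{da}a\leq4\sqrt e\int_1^{A+1}e^{a\rho-a^2/2}\,\frac{da}a.
\end{align*}
Adding the three bounds and using \eqref{subg}, we get
\begin{align*}
\E\, F(z)\leq5+4\sqrt e\log(1+A)\leq10+7\log A.
\end{align*}
The upper bound follows from \eqref{shifteq} as $\delta\to0$.

For the lower bound let $X\sim\mathcal N(0,1)$, let $R$ be large, and define $f$ by
\begin{align*}
f(0)=0,\qquad f'(x)=\sqrt{x^2+2\log(R/x)}\;\mathbf 1_{[1,R]}(x).
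\end{align*}
Smoothing the jumps of $f'$ changes the quantities below by as little as we wish. We have $e^L\leq1+R\log R$ and $\E f=O(\sqrt{\log R})$. On $[1,R]$ we have $f'(x)\geq x$, and $f'(x)-x=(1+o(1))\,x^{-1}\log(R/x)$ uniformly on $[\log R,R]$. Thus $f(R)\geq\frac12R^2+(\frac12-o(1))\log^2R$, and
\begin{align*}
\Lambda(f)\geq f(R)+\log\mathbb P(X>R)-\E f\geq\left(\tfrac12-o(1)\right)\log^2R.
\end{align*}
Since $L\leq(1+o(1))\log R$, the theorem is proved. \hfill$\square$

\section{Concluding remarks}\label{rem}

The decomposition \eqref{dec} comes from the equality cases. By \eqref{lap}, the extremal density $e^{f_b}$ is a mixture of the functions $e^{ax}$, each of which gives equality in the Gaussian log-Sobolev inequality, and the masses $e^{-ab}$ of the components decay exponentially. Lemma~\ref{exist} imposes the same structure on an arbitrary $f$. It is an equation of the type known as a Schr\"odinger system, see \cite{Leo}. Integrals such as \eqref{lap} are familiar from the method of mixtures of Robbins--Siegmund \cite{RS}, and the relevance of the backward heat equation to $F$ was pointed out in \cite{IR}.

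The proof of Lemma~\ref{shift} uses the chain rule, and we have no discrete substitute for it. So although the first inequality in \eqref{cubeF} is optimal, we do not know whether the resulting bound for $\Lambda(f)$ on the cube holds with $\sqrt{2\pi}$ in place of $4$.

Finally, one may ask for which $H$ the finiteness of $\E\, e^{\frac12|\nabla f|^2}/H(|\nabla f|)$ controls $\E\, e^f$. In \cite[Section 2.4]{BBBR} the largest such $H$ in Gauss space is placed heuristically between $y$ and $y\log y$, and it is left open whether an inequality holds with $H(y)$ of order $y\log y$. It turns out that $y\log y$ is the exact threshold for finiteness, but that no uniform bound holds there. We prove this only in the Gaussian case.

\begin{proposition}
Let $X\sim\mathcal N(0,\mathrm I_{n\times n})$, $H(y)=(1+y)\log(e+y)$ and $\Psi(y)=e^{y^2/2}/H(y)$.
\begin{itemize}
\item[1.] If $f\in C^1(\R^n)$ and $\E\,\Psi(|\nabla f|)<\infty$, then $\E\, e^f<\infty$.
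\item[2.] There are functions $f_R$ such that $\E\,\Psi(|\nabla f_R|)$ is bounded and $\Lambda(f_R)\to\infty$.
\item[3.] Part 1 fails if $H$ is replaced by any positive continuous $\tilde H$ with $\tilde H/H\to\infty$ at infinity.
\end{itemize}
\end{proposition}

\begin{proof}
We use the Gaussian P\'olya--Szeg\H o inequality (see \cite{Ehr} and \cite[Section 4]{CMP}). It states that if $\E|\nabla f|<\infty$, then the nondecreasing function $f^*$ on $\R$ for which $f^*(X_1)$ has the law of $f(X)$ is locally absolutely continuous, and $\E\,\Theta((f^*)')\leq\E\,\Theta(|\nabla f|)$ for all convex nondecreasing $\Theta\geq0$. The function $\Psi$ is convex and eventually increasing, so in Part 1 we have $\E\,\Psi((f^*)')<\infty$.

There is an absolute constant $C$ such that
\begin{align}\label{young}
y\leq x-\frac2x+C\log(e+x)\,\Psi(y)\,e^{-x^2/2}\quad\text{for all}\quad x\geq1,\ y\geq0.
\end{align}
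Indeed, let $w=e^{(y^2-x^2)/2}$. If $y\leq2x$, use $y-x\leq x^{-1}\log w\leq x^{-1}(ew-2)$ and $H(y)\leq6x\log(e+x)$. If $y>2x$, use $w\geq e^{3y^2/8}\geq c\,(1+y)H(y)$. Now put $y=(f^*)'(x)$ in \eqref{young} and integrate from $1$ to $x$. By dominated convergence the last term contributes $o(\log x)$. Hence $f^*(x)\leq\frac12x^2-(2-o(1))\log x$, which proves Part 1.

For the other two parts it suffices to take $n=1$. For large $R$ put
\begin{align*}
x_R=\log\log R,\qquad w(x)=\frac{e^3\log x}{\log R},\qquad f_R(0)=0,\qquad f_R'(x)=\left(x+\frac{\log w(x)}x\right)\mathbf 1_{[x_R,R]}(x).
\end{align*}
As before, the jumps can be smoothed. On $[x_R,R]$ we have $|f_R'-x|\leq1$, and hence $\Psi(f_R')\,e^{-x^2/2}\leq\sqrt e\,w/(x\log x)$. So this interval contributes at most $e^3$ to $\E\,\Psi(f_R')$, and $\E f_R$ is bounded. On the other hand, $f_R(R)=\frac12R^2+(2+o(1))\log R$, so
\begin{align*}
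\E\, e^{f_R}\geq e^{f_R(R)}\,\mathbb P(X>R)=R^{1+o(1)}.
\end{align*}
This proves Part 2. For Part 3 take $f=\sum_jf_{R_j}$, where the $R_j$ grow so fast that the intervals $[x_{R_j},R_j]$ are disjoint and $H/\tilde H\leq2^{-j}$ on $[x_{R_j}-1,\infty)$. Then $\E\, e^{(f')^2/2}/\tilde H(f')<\infty$, while $\E\, e^f\geq\sup_j\E\, e^{f_{R_j}}=\infty$.
\end{proof}

The question in \cite{BBBR} is stated with $(1+y)\log(1+y)$, which vanishes at $y=0$. To cover that version, set $f_R'=1$ instead of $0$ outside $[x_R,R]$.

\end{document}
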